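\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Payne's conjecture for least energy nodal solutions of the Lane--Emden problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least energy nodal solutions of the zero Dirichlet problem $-\Delta u=|u|^{q-2}u$ in an arbitrary bounded convex domain of $\R^N$, $N\ge2$. We prove that their nodal set reaches the boundary whenever $2<q\le 2+4/(N+N_*)$, where $N_*$ is an absolute constant. As $N$ grows, these exponents fill asymptotically the whole subcritical interval $2<q<2+4/(N-2)$. No symmetry or smoothness of the domain is assumed.
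\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and convex. We deal with the Lane--Emden problem
\begin{equation}\label{D}\tag{$\mathcal D$}
\left\{\begin{aligned}
-\Delta u&=|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $2<q<2^*$, with $2^*=2+\frac4{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Put $u^\pm=\max\{\pm u,0\}$ and
$$
E[u]=\frac12\int_\Omega|\nabla u|^2-\frac1q\int_\Omega|u|^q,
\qquad
\mathcal M=\{u\in H^1_0(\Omega):\ u^\pm\not\equiv0,\ E'[u]u^\pm=0\}.
$$
The minimum of $E$ over $\mathcal M$ is attained, and the minimizers are exactly the sign-changing solutions of \eqref{D} with the smallest energy \cite{CCN,BW,BWW}. They are called \emph{least energy nodal solutions}, and they are the nonlinear counterparts of second Dirichlet eigenfunctions. Payne's conjecture \cite{Payne} on second eigenfunctions thus leads to the following question:
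\begin{center}
\emph{Must the nodal set of a least energy nodal solution in a convex domain reach the boundary?}
\end{center}
Our main result gives an affirmative answer in a range of exponents which does not depend on the domain.

\begin{thm}\label{thm:main}
There is an absolute constant $N_*>0$ with the following property. Let $N\ge2$, let $\Omega\subset\R^N$ be a bounded convex domain, and let
\begin{equation}\label{range}
2<q\le2+\frac4{N+N_*}.
\end{equation}
If $u$ is a least energy nodal solution of \eqref{D}, then the supports of both $u^+$ and $u^-$ meet $\partial\Omega$, and
$$
\overline{\{x\in\Omega:\ u(x)=0\}}\cap\partial\Omega\ne\emptyset.
$$
\end{thm}

\begin{remark}
For $N\ge3$, the range \eqref{range} makes up the fraction $(N-2)/(N+N_*)$ of the interval $(2,2^*)$, and this fraction tends to $1$ as $N\to\infty$. The question remains open for the other subcritical exponents. We do not compute $N_*$, and in low dimensions \eqref{range} is a short interval. The proof does not cover the $p$-Laplacian with $p\ne2$.
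\end{remark}

For second eigenfunctions of convex planar domains, Payne's conjecture was proved by Melas \cite{Melas} and Alessandrini \cite{Ale}. Very recently, Sun \cite{Sun} proved it for convex domains of any dimension, and Chen, Long and Zhang \cite{CLZ} for simply connected planar domains.

In the nonlinear case, Aftalion and Pacella \cite{AP} treated balls and annuli by means of the Morse index. Bobkov and Kolonitskii \cite{BK1} excluded radial least energy nodal solutions for the $p$-Laplacian by shifting the nodal set. They then obtained the boundary contact in Steiner symmetric domains \cite{BK2}; see also \cite{BK3,Bob}. In the plane, there are results for a fixed domain and $q$ close to $2$ \cite{GT} or $q$ large \cite{GGP}. The example in \cite{GT} also shows that the contact can fail in a nonconvex domain. The earlier results known to us require either a symmetry of $\Omega$, or an exponent close to an endpoint of $(2,2^*)$, where the closeness depends on $\Omega$.

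Our proof starts, like that of \cite{BK1}, from the idea that translating an interior nodal domain should lower the energy. We implement it with the test functions $\phi\,\partial_k(u/\phi)$, which we borrow from Sun \cite{Sun} together with their orthogonality to the interior nodal part. In \cite{Sun}, $\phi$ is the first eigenfunction. Here $\phi$ is a strongly log-concave solution of the logarithmic equation $-\Delta\phi=(\lambda+\eps\log\phi)\phi$, with $\eps$ adapted to $u$, and the test functions are replaced by $\partial_ku$ in the interior nodal domain. This gives a gain proportional to the Pohozaev coefficient $1-N(q-2)/(2q)$, against an error of order $q-2$. The balance of these two quantities is \eqref{range}. To control the error, we have to show that $u^+$ and $u^-$ have comparable heights and energies, uniformly in $N$, $q$ and $\Omega$.

The paper has the following structure. Section~\ref{sec:min} collects consequences of the minimality of the energy. In Section~\ref{sec:trans} we derive the main inequality. The heights and the energies of $u^\pm$ are compared in Sections~\ref{sec:height} and~\ref{sec:energy}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The logarithmic equation is treated in Appendix~\ref{app}.

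\section{Consequences of the minimality of the energy}\label{sec:min}

Throughout, $u$ is a least energy nodal solution and \eqref{range} holds with some $N_*\ge64$. Set
$$
s=q-2,\qquad \sigma=\frac{2s}q,\qquad \theta=\frac{N\sigma}4,\qquad \delta=1-\theta.
$$
Then
\begin{equation}\label{par}
s\le\frac4{N_*}\le\frac1{16},\qquad N\le\frac4s,\qquad \delta\ge\frac{N_*s}4\ge s.
\end{equation}
Outside the appendix, the constants $C$ and those implied by $O(\cdot)$ are absolute. In particular, they do not depend on $N_*$.

We have $u\in C^2(\Omega)\cap C(\overline\Omega)$. Since $\Omega$ is convex, also $u\in H^2(\Omega)$ and $\|D^2u\|_2\le\|\Delta u\|_2$, see \cite[Chapter~3]{Gri}. Write $u_1=u^+$, $u_2=u^-$, $D_i=\{u_i>0\}$, $V=|u|^s$, and
$$
m_i=\int u_i^q=\int|\nabla u_i|^2,\qquad
\Lambda_i=\frac{m_i}{\int u_i^2},\qquad
\E_i\zeta=\frac1{m_i}\int\zeta u_i^q,\qquad
K=\frac{m_1+m_2}{m_2}.
$$
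The dilation $u\mapsto t^{2/s}u(t\,\cdot)$ multiplies both $\Lambda_i$ by $t^2$ and preserves $K$. So we may normalize either $\Lambda_i$ to be $1$.

The second variation of $E$ at $u$ is
$$
Q(\xi,\eta)=\int\nabla\xi\cdot\nabla\eta-(q-1)\int V\xi\eta,\qquad Q[\xi]=Q(\xi,\xi).
$$
For a vector field $\xi$, we denote by $Q[\xi]$ the sum over its components. For all $\xi\in H^1_0(\Omega)$, the equation gives
\begin{equation}\label{jac}
Q(\partial_ku,\xi)=0,\qquad Q(u,\xi)=-s\int Vu\xi.
\end{equation}

The first lemma is the Morse index bound of \cite{BW}. We recall why it needs no boundary regularity.

\begin{lemma}\label{lem:stab}
If $\xi\in H^1_0(\Omega)$ and $Q(\xi,u_1)=Q(\xi,u_2)=0$, then $Q[\xi]\ge0$.
\end{lemma}
\begin{proof}
Suppose that $Q[\xi]<0$, and let $U=\alpha u_1-\beta u_2+\tau\xi$ with $(\alpha,\beta)\in[\frac12,2]^2$. The $C^2$ function $E[U]$ has a critical point at $(1,1,0)$ with Hessian $\mathrm{diag}(-sm_1,-sm_2,Q[\xi])$. For $\tau=0$, its only maximum point is $(1,1)$. Hence, for small $\tau\ne0$, we have $E[U]<E[u]$ on the whole square. By the Poincar\'e--Miranda theorem, applied to $E'[U]U^\pm$, one of these functions $U$ belongs to $\mathcal M$. This contradicts the minimality of $u$.
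\end{proof}

\begin{lemma}\label{lem:poin}
Let $\zeta$ be locally Lipschitz in $D_i$, with $\E_i|\zeta|<\infty$ and $u_i\nabla\zeta\in L^2(D_i)$. Then
\begin{align}
s\,m_i\,\E_i(\zeta-\E_i\zeta)^2&\le\int u_i^2|\nabla\zeta|^2,\label{P2}\\
\big(\E_i|\zeta-\E_i\zeta|\big)^2&\le\frac8{s\Lambda_i}\,\E_i|\nabla\zeta|^2.\label{P1}
\end{align}
\end{lemma}
\begin{proof}
By truncation we may assume that $\zeta$ is bounded, so that $\zeta u_i\in H^1_0(\Omega)$. Testing \eqref{D} with $\zeta^2u_i$, we get
\begin{equation}\label{gsr}
Q[\zeta u_i]=\int u_i^2|\nabla\zeta|^2-s\int\zeta^2u_i^q.
\end{equation}
If $\E_i\zeta=0$, then Lemma~\ref{lem:stab} applies to $\zeta u_i$ by \eqref{jac}, and \eqref{P2} follows.

Now add a constant to $\zeta$ so that $\E_i(\zeta V^{1/2})=0$. Then Lemma~\ref{lem:stab} applies to $\zeta u_i^{q/2}$. Testing \eqref{D} with $\frac q2\zeta^2u_i^{q-1}$ and using $q^2/4\le q(q-1)/2$, we obtain
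$$
0\le Q[\zeta u_i^{q/2}]\le\int u_i^q|\nabla\zeta|^2-\frac s2\int V\zeta^2u_i^q.
$$
Since $(\E_i|\zeta|)^2\le\E_i(V\zeta^2)\,\E_iV^{-1}$ and $\E_iV^{-1}=1/\Lambda_i$, this gives \eqref{P1}.
\end{proof}

The standard passage from a Poincar\'e inequality to exponential moments shows that $V$ concentrates near $\Lambda_i$. In this sense, $\Lambda_i$ measures the height of $u_i$.

\begin{lemma}\label{lem:mom}
We have $0\le\E_i\log(V/\Lambda_i)\le s$. For every real $k$ with $|k|\le s^{-1/2}$,
$$
\big|\log\E_i(V/\Lambda_i)^k\big|\le(k^2+|k|)s,
\qquad
\int V^k|\nabla u_i|^2=\frac{m_i\,\E_iV^k}{1+ks}.
$$
\end{lemma}
\begin{proof}
Note that $|ks|\le\frac14$. The identity follows by testing \eqref{D} with $\int_0^{u_i}\max\{t,\tau\}^{ks}\,dt$ and letting $\tau\to0$. Put $\Phi(k)=\log\E_iV^k$. Inequality \eqref{P2} with $\zeta=V^{k/2}$ yields
$$
\Phi(k)-2\Phi(k/2)\le-\log\Big(1-\frac{k^2s}{4(1+ks)}\Big)\le\frac{k^2s}2.
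$$
Iterating this bound and using Jensen's inequality, we find $0\le\Phi(k)-k\,\E_i\log V\le k^2s$. It remains to note that $\Phi(-1)=-\log\Lambda_i$.
\end{proof}

In particular, for a fixed Laurent polynomial $P$ with exponents between $-4$ and $4$,
\begin{equation}\label{laur}
\E_iP(V/\Lambda_i)=P(1)+O(s),\qquad
\frac1{m_i}\int P(V/\Lambda_i)|\nabla u_i|^2=P(1)+O(s).
\end{equation}

\section{Translations of an interior nodal domain}\label{sec:trans}

Fix $\eps>0$. For $U\in H^1_0(\Omega)$ with $U\ge0$ and $\|U\|_2=1$, set
$$
\Lambda[U]=\int|\nabla U|^2,\qquad
\cE[U]=\Lambda[U]-\eps\int U^2\log U,\qquad
\bar x[U]=\int xU^2.
$$
We call a positive $\phi\in H^1_0(\Omega)\cap C^\infty(\Omega)$ with $\|\phi\|_2=1$ a \emph{ground state with tilt} $b\in\R^N$ if, for some $\lambda\in\R$,
\begin{equation}\label{log}
-\Delta\phi=W\phi,\qquad W:=\lambda+\eps\log\phi+b\cdot x,\qquad M:=-D^2\log\phi\ge\frac\eps2I.
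\end{equation}
We write $a=\nabla\log\phi$ and $\Theta(t)=t-\log(1+t)$. The following facts are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:log}
\begin{itemize}
\item[\rm(i)] There is a ground state with $b=0$. For every $y\in\Omega$, there is a ground state, with some tilt, such that $\bar x[\phi]=y$.
\item[\rm(ii)] For every ground state, $|\log\phi|$ is bounded by a multiple of $1+|a|$. If $h\in H^1_0(\Omega)$, then $ha\in L^2$ and
$$
\int|\nabla h-ha|^2=\int\big(|\nabla h|^2-Wh^2\big),\qquad
\int ha\cdot\nabla h\ge\frac{N\eps}4\int h^2.
$$
\item[\rm(iii)] Let $\phi$ be a ground state, let $U$ be as above, and put $\kappa=N\eps/2$, $\beta=b\cdot(\bar x[U]-\bar x[\phi])$. Then $\rho:=(\Lambda[U]-\Lambda[\phi]-\beta)/\kappa>-1$ and
$$
\cE[U]-\cE[\phi]-\beta\ge\kappa\,\Theta(\rho)\ge0.
$$
In particular, $\lambda=\cE[\phi]=\min\cE$ if $b=0$.
\item[\rm(iv)] A ground state with $b=0$ can be chosen so that $v:=\nabla u-ua$ belongs to $H^1_0(\Omega;\R^N)$ and
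$$
Q[v]\le\int\big((sV-\eps)\,ua\cdot v-\eps|v|^2\big).
$$
\end{itemize}
\end{proposition}

From now on, until the end of Section~\ref{sec:proof}, we assume for a contradiction that
\begin{equation}\label{closed}
\operatorname{supp}u_2\ \text{ is a compact subset of }\Omega.
\end{equation}
The letter $\phi$ without an index denotes the ground state from (iv).

\begin{proposition}\label{prop:key}
Let $c=\E_1(v/u)\in\R^N$ and $w=v-cu$. Then $T_1+T_2\ge0$, where
$$
T_1=\int_{D_1}\big((sV-\eps)\nabla u\cdot w-sV|w|^2\big),\qquad
T_2=-\eps\delta m_2+\frac N{16}\int u_2^2\big((\sigma V-\eps)^+\big)^2.
$$
\end{proposition}
\begin{proof}
By \eqref{closed}, the components of $u_2a$ belong to $H^1_0(\Omega)$. Hence so do those of
$$
v_0:=v-u_2a=\nabla u-u_1a.
$$
Since $v_0=\nabla u$ in $D_2$, \eqref{jac} shows that each component of $v_0$ is $Q$-orthogonal to $u_2$ and to the components of $u_2a$. Moreover, $\int_{D_2}Vu\nabla u=0$, and therefore, componentwise,
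$$
Q(v_0,u_1)=Q(v_0,u)=-s\int_{D_1}Vuv=-sm_1c=c\,Q[u_1].
$$
Thus Lemma~\ref{lem:stab} applies to the components of $v_0-cu_1$, and
$$
0\le Q[v_0-cu_1]=Q[v]-Q[u_2a]+sm_1|c|^2.
$$
We estimate $Q[v]$ by Proposition~\ref{prop:log}(iv), and note that $Q[u_2a]=\int u_2^2(|M|^2-sV|a|^2)$ by \eqref{gsr}. Since $v=0$ a.e.\ on $\{u=0\}$, it remains to compute the contributions of $D_1$ and $D_2$.

Using $ua=\nabla u-v$, we write the contribution of $D_1$ as
$$
\int_{D_1}\big((sV-\eps)\nabla u\cdot v-sV|v|^2\big)+sm_1|c|^2.
$$
This equals $T_1$, because $\int_{D_1}Vuw=0$ and $\int_{D_1}(sV-\eps)u\nabla u=0$.

In $D_2$ the terms with $|a|^2$ cancel. After an integration by parts, what is left is
$$
\int_{D_2}\big(-\eps|\nabla u|^2+(sV+\eps)ua\cdot\nabla u-u^2|M|^2\big)
=-\eps m_2+\int u_2^2\Big(\frac{\sigma V+\eps}2\operatorname{tr}M-|M|^2\Big).
$$
Write $\operatorname{tr}M=N\eps/2+t$, where $t\ge0$. As $|M|^2\ge(\operatorname{tr}M)^2/N$, the last bracket is at most
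$$
\eps\theta V+\frac{\sigma V-\eps}2\,t-\frac{t^2}N\le\eps\theta V+\frac N{16}\big((\sigma V-\eps)^+\big)^2.
$$
Hence the contribution of $D_2$ is at most $T_2$.
\end{proof}

\begin{cor}\label{cor:key}
If $r:=\max\{1,\Lambda_2/\Lambda_1\}\le2$, then $\delta\le K\big((r-1)\delta+Cs\big)$.
\end{cor}
\begin{proof}
Take $\eps=r\eps_1$, where $\eps_1=\sigma\Lambda_1$. Since $\eps\ge\sigma\Lambda_2$ and $N\sigma\le4$, \eqref{laur} gives $T_2\le\eps m_2(-\delta+Cs)$.

Substitute $w=(1-r)\nabla u+y$ in $T_1$. The integrand becomes
$$
r(1-r)(sV-\eps_1)|\nabla u|^2+(2r-1)(sV-\eps_1)\nabla u\cdot y-sV|y|^2+(r-1)\eps_1\nabla u\cdot y.
$$
The second and third terms together are at most $\frac94(sV-\eps_1)^2|\nabla u|^2/(sV)$. Since $\sigma=s(1+O(s))$, it follows from \eqref{laur} that the first three terms contribute at most $Cs\eps m_1$. For the last one, we have $y=r\nabla u-ua-cu$, and Proposition~\ref{prop:log}(ii) yields
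$$
\int_{D_1}\nabla u\cdot y\le rm_1-\frac{N\eps}4\int u_1^2=r\delta m_1.
$$
Thus $T_1\le\eps m_1((r-1)\delta+Cs)$, and the claim follows from Proposition~\ref{prop:key}.
\end{proof}

\section{Comparison of the heights of the nodal parts}\label{sec:height}

The Pohozaev identity forces the gradient on $\partial D_2$ to be substantial. We show that this is impossible if $u_2$ is much higher than $u_1$.

\begin{proposition}\label{prop:height}
$\Lambda_2/\Lambda_1\le(CK/s)^{C\sqrt s}$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda_1<\Lambda_2=1$. Put $m=m_1+m_2$ and $g=|\nabla u|$. By Lemma~\ref{lem:mom},
\begin{equation}\label{H2}
\|\nabla g\|_2^2\le\|D^2u\|_2^2\le\int|u|^{2q-2}\le Cm.
\end{equation}
For $\eta\in H^1(\Omega)$, let $L_i(\eta)=\int(u_i^{q-1}\eta-\nabla u_i\cdot\nabla\eta)$. If $\eta$ is bounded on $D_i$, then testing \eqref{D} with $\eta\min\{u_i/\tau,1\}$ gives
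\begin{equation}\label{flux}
L_i(\eta)=\lim_{\tau\to0}\frac1\tau\int_{\{0<u_i<\tau\}}\eta g^2.
\end{equation}
Hence $L_1$ and $L_2$ are nonnegative functionals. By \eqref{D}, they coincide on $H^1_0(\Omega)$. Multiplying $\eta$ by a cut-off equal to $1$ near $\operatorname{supp}u_2$, we conclude that $L_2(\eta)\le L_1(\eta)$ for $\eta\ge0$.

\emph{Step 1: a lower bound for $L_2(g)$.} Choose the origin so that $\E_2x=0$. By \eqref{P2}, we have $\int|x|^2u_2^q\le Nm_2/s$. Testing \eqref{D} with $|x|^2u_2$, we get $\int_{D_2}|x|^2g^2=\int|x|^2u_2^q+Nm_2$.

The tensor $\mathsf T=\nabla u\otimes\nabla u-(\frac12g^2-\frac1q|u|^q)I$ is divergence free. It satisfies
$$
\mathsf T\nabla u=\Big(\frac{g^2}2+\frac{|u|^q}q\Big)\nabla u,\qquad \int_{D_2}\operatorname{tr}\mathsf T=\delta m_2.
$$
Let $Z(x)=x\min\{1,R/|x|\}$. Test $\operatorname{div}\mathsf T=0$ with $Z\min\{u_2/\tau,1\}$, let $\tau\to0$, and use \eqref{flux}. Since $0\le DZ\le I$, we obtain
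$$
\frac R2L_2(g)\ge\int_{D_2}\mathsf T:DZ
\ge\delta m_2-N\int_{D_2\cap\{|x|>R\}}(g^2+u_2^q)
\ge\Big(\delta-\frac{3N^2}{sR^2}\Big)m_2.
$$
With $R=10/s^2$ and \eqref{par}, this gives $L_2(g)\ge s^3m_2/10$.

\emph{Step 2: an upper bound for $L_2(g)$.} For any $\tau>0$, \eqref{H2} implies that
$$
L_2(g)\le L_2(\min\{g,\tau\})+L_1((g-\tau)^+)\le C\sqrt m\,(\sqrt A+\sqrt B),
$$
where $A=\int_{D_2}\min\{g,\tau\}^2$ and $B=\int_{D_1\cap\{g>\tau\}}g^2$. Put $t=\sqrt s/2$ and $\omega=\Lambda_1^{1/(4\sqrt s)}$. By Lemma~\ref{lem:mom},
$$
A\le\tau^t\int_{D_2}g^{2-t}\le\tau^t\int_{D_2}\big(u_2^{-t}g^2+u_2^{2-t}\big)\le C\tau^tm.
$$
Let $\chi=\min\{g/\tau,1\}$, so that $g|\nabla\chi|\le\chi|\nabla g|$. Testing \eqref{D} with $\chi u_1$ and using \eqref{H2}, we find $B\le\int_{D_1}\chi g^2\le C\sqrt m\,\|\chi u_1\|_2$. Again by Lemma~\ref{lem:mom},
$$
\|\chi u_1\|_2^2\le\tau^{-t}\int u_1^2g^t\le\tau^{-t}\int\big(u_1^tg^2+u_1^{2+t}\big)
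\le C\tau^{-t}\Lambda_1^{t/s-1}m\le C\tau^{-t}\omega m.
$$
The choice $\tau^t=\omega^{1/3}$ gives $L_2(g)\le C\omega^{1/6}m$. Comparing this with Step~1, we arrive at $\omega^{-1/6}\le CK/s^3$, which proves the claim.
\end{proof}

\section{Comparison of the energies of the nodal parts}\label{sec:energy}

In this section we use that $u$ is a global minimizer over $\mathcal M$. Let $S[U]=\|\nabla U\|_2^2/\|U\|_q^2$, so that $S[u_i]=m_i^{\sigma/2}$. If $U_1,U_2\in H^1_0(\Omega)$ are nontrivial and nonnegative, and $U_1U_2=0$, then a combination of them lies in $\mathcal M$. Comparing its energy with that of $u$, we get
\begin{equation}\label{comp}
m_1+m_2\le S[U_1]^{2/\sigma}+S[U_2]^{2/\sigma}.
\end{equation}
The first bound on $K$ comes from cutting $u_2$ by a hyperplane, in the spirit of the Payne--P\'olya--Weinberger inequality.

\begin{lemma}\label{lem:ppw}
$K\le2e^{C/\theta}$.
\end{lemma}
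\begin{proof}
Normalize $\Lambda_2=1$. Choose coordinates such that $\int(\partial_1u_2)^2\le m_2/N$ and such that $0$ is a median of $x_1$ with respect to $\E_2$. The density of $x_1$ is at most $\frac1{2m_2}\int|\partial_1(u_2^q)|\le C/\sqrt N$. Hence, for some $\ell\ge\sqrt N/C$, both half-spaces $\{\pm x_1>\ell\}$ have probability at least $\frac14$.

Let $\chi_\pm=\min\{x_1^\pm/\ell,1\}$ and $A_\pm=\int\chi_\pm^2u_2^q\ge m_2/4$. By \eqref{D} and H\"older's inequality,
$$
\|\nabla(\chi_\pm u_2)\|_2^2\le A_\pm+m_2/\ell^2,\qquad A_\pm\le\|\chi_\pm u_2\|_q^2\,m_2^{\sigma/2}.
$$
Thus $S[\chi_\pm u_2]\le(1+C/N)m_2^{\sigma/2}$, and \eqref{comp} finishes the proof.
\end{proof}

This bound degenerates as $\theta\to0$, and there we need a different argument.

\begin{proposition}\label{prop:energy}
There are absolute constants $\theta_0,s_0>0$ such that $K\le C$ whenever $\theta\le\theta_0$ and $s\le s_0$.
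\end{proposition}
\begin{proof}
Let $\theta_0\le\frac14$. Normalize $\Lambda_1=1$, take $\eps=\sigma$, and write $\E=\E_1$. Recall that $\lambda=\min\cE$, and define
$$
X=1+\frac\sigma2\log m_1-\lambda.
$$
We show in Steps 1--3 that $X\le Cs$, and deduce the claim in Step~4.

Two preliminary observations are needed. First, if $\|U\|_2=1$, then Jensen's inequality gives $\log S[U]\le\log\Lambda[U]-\sigma\int U^2\log U\le\cE[U]-1$. So \eqref{comp} implies that
\begin{equation}\label{comp2}
X\le\max\{\cE[U_1],\cE[U_2]\}-\lambda+s\qquad\text{whenever }U_1U_2=0.
\end{equation}
Second, consider $Y_i=u_i^{q/2}/\sqrt{m_i}$. By Lemma~\ref{lem:mom}, we have $\Lambda[Y_i]=\Lambda_i(1+O(s))$ and $\sigma\int Y_i^2\log Y_i=\log\Lambda_i-\frac\sigma2\log m_i+O(s)$. Therefore
\begin{equation}\label{EY}
\cE[Y_i]=1+\Theta(\Lambda[Y_i]-1)+\frac\sigma2\log m_i+O(s),
\qquad\text{and so}\qquad \cE[Y_1]-\lambda=X+O(s).
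\end{equation}

\emph{Step 1: $\log(u/\phi)$ is almost affine in $D_1$.} By Lemma~\ref{lem:mom}, $T_2\le\sigma m_2(-\delta+C\theta\Lambda_2)$. We apply Proposition~\ref{prop:height}, with $s_0$ small. If $K\le s^{-2}$, then $\Lambda_2\le2$, and $T_2\le0$ provided that $\theta_0$ is small. If $K>s^{-2}$, then $\Lambda_2\le\sqrt K$, and $T_2\le Cs\sqrt K\,m_2\le Cs^2m_1$. In both cases $T_1\ge-Cs^2m_1$ by Proposition~\ref{prop:key}. On the other hand, Young's inequality and \eqref{laur} give
$$
T_1\le-\frac s2\int_{D_1}V|w|^2+Cs^2m_1.
$$
In $D_1$, put $\zeta=\log(u/\phi)-c\cdot x$ and $z=\nabla\zeta=w/u$. The two bounds on $T_1$, together with \eqref{P1}, yield
\begin{equation}\label{zsmall}
\E|z|^2\le Cs,\qquad \E|\zeta-\E\zeta|\le C.
\end{equation}
Note also that $\E|\nabla u/u|^2\le C$. Since $\int Y_1^2\log(Y_1/\phi)\ge0$, Proposition~\ref{prop:log}(ii) implies that
$$
\cE[Y_1]-\lambda\le\int|\nabla Y_1-Y_1a|^2=\E\Big|c+z+\frac s2\frac{\nabla u}u\Big|^2\le C(|c|^2+s).
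$$
Thus $X\le C(|c|^2+s)$. To prove that $X\le Cs$, we may therefore assume that $|c|\ge C_1\sqrt s$, where $C_1$ is a large absolute constant. Rotate the coordinates so that $c=|c|e_1$.

\emph{Step 2: $u_1$ is spread out in the direction $e_1$.} Let $\Gamma=V-1-\frac2q\log V$. Since $|\Gamma|\le(V-1)^2/V+s(V+V^{-1})$, we get from \eqref{laur}
\begin{equation}\label{Gam}
\E|\Gamma|+\E(|\Gamma|/V)\le Cs.
\end{equation}
In $D_1$ we have
$$
\operatorname{div}(uv)=|v|^2+(W-V)u^2,\qquad W-V=\lambda-1-\Gamma-\sigma\zeta-\sigma c\cdot x.
$$
Let $\alpha$ and $\alpha+\ell$ be the lower and upper quartiles of $x_1$ with respect to $\E$. Define $h=h(x_1)$ by $h'=\ell^{-1}\mathbf 1_{(\alpha,\alpha+\ell)}$ and $\E h=0$, so that $|h|\le1$. The divergence of the field $hu_1^{q-1}v\in W^{1,1}_0$ has integral zero. Dropping the constant terms, which have zero mean against $h$, we obtain
$$
-\E\big(h'\,(|c|+z_1)\big)
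=\E\Big(h\,\Big(2c\cdot z+|z|^2+s\frac{\nabla u}u\cdot(c+z)-\Gamma-\sigma\zeta-\sigma c\cdot x\Big)\Big).
$$
By \eqref{P2}, $\E|x_1-\E x_1|\le s^{-1/2}$. Combining this with \eqref{zsmall} and \eqref{Gam}, we get
$$
\frac1\ell\Big(\frac{|c|}2-C\sqrt s\Big)\le C\big(|c|\sqrt s+s\big).
$$
For $C_1$ large, it follows that $\ell\ge1/(C\sqrt s)$.

\emph{Step 3: a competitor.} Take cut-offs $0\le\chi_1,\chi_2\le1$, depending on $x_1$, with $|\nabla\chi_j|\le3/\ell$. We require that $\chi_1=1$ for $x_1\le\alpha$, that $\chi_2=1$ for $x_1\ge\alpha+\ell$, and that their supports are at distance $\ell/3$. The numbers $n_j=\|\chi_ju_1\|_2^2$ satisfy $m_1\ge n_j\ge m_1(\E\chi_j)^2/\E V\ge m_1/C$. For $U_j=\chi_ju_1/\sqrt{n_j}$, equation \eqref{D} and \eqref{Gam} give
$$
\cE[U_j]=1+\frac\sigma2\log n_j+\frac1{n_j}\int u_1^2\big(\chi_j^2\Gamma+|\nabla\chi_j|^2-\sigma\chi_j^2\log\chi_j\big)\le\lambda+X+Cs.
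$$
Let $\phi_j$ be a tilted ground state with barycenter $y_j=\frac56\bar x[\phi]+\frac16\bar x[U_j]\in\Omega$. Apply Proposition~\ref{prop:log}(iii) for $\phi_j$ to both $\phi$ and $U_j$, and average with the weights $\frac56$ and $\frac16$. The tilt cancels, and we find
$$
\cE[\phi_j]\le\lambda+X/6+Cs.
$$
The first coordinates of $y_1$ and $y_2$ differ by at least $\ell/18$. Hence there are functions $\eta_j,\tilde\eta_j\ge0$ of $x_1$, with gradients $O(\sqrt s)$, such that $\eta_j^2+\tilde\eta_j^2=1$, $\eta_1\eta_2=0$, and $\eta_j=1$ on a half-space containing $y_j$.

A log-concave probability measure gives mass at least $1/e$ to every half-space containing its barycenter \cite[Section~5]{LV}. Thus $\mu_j:=\|\eta_j\phi_j\|_2^2\ge1/e$. Using $\eta_j^2+\tilde\eta_j^2=1$ and the boundedness of $t^2\log t$ on $(0,1]$, we get
$$
\mu_j\,\cE\Big[\frac{\eta_j\phi_j}{\sqrt{\mu_j}}\Big]+(1-\mu_j)\,\cE\Big[\frac{\tilde\eta_j\phi_j}{\sqrt{1-\mu_j}}\Big]\le\cE[\phi_j]+Cs.
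$$
As $\cE\ge\lambda$, it follows that $\cE[\eta_j\phi_j/\sqrt{\mu_j}]-\lambda\le e(X/6+Cs)$ for $j=1,2$. Now \eqref{comp2} gives $X\le eX/6+Cs$, that is, $X\le Cs$.

\emph{Step 4: conclusion.} We have $\kappa=N\sigma/2=2\theta\le\frac12$. Since $\Theta$ is convex and $\Theta(0)=0$, Proposition~\ref{prop:log}(iii) yields
$$
\cE[Y_i]-\lambda\ge\tfrac12\Theta\big(2(\Lambda[Y_i]-\Lambda[\phi])\big).
$$
For $i=1$, the left-hand side is at most $Cs$ by \eqref{EY}. Hence $|\Lambda[\phi]-1|\le C\sqrt s$. For $i=2$, we use the convexity of $\Theta$ once more and get, for small $s_0$,
$$
\cE[Y_2]-\lambda\ge\Theta(\Lambda[Y_2]-1)-\tfrac12\Theta\big(2(\Lambda[\phi]-1)\big)\ge\Theta(\Lambda[Y_2]-1)-Cs.
$$
By \eqref{EY}, this means that $1+\frac\sigma2\log m_2-\lambda\ge-Cs$. Subtracting this from $X\le Cs$, we obtain $\log(m_1/m_2)\le C$.
\end{proof}

\section{Boundary contact of the nodal set}\label{sec:proof}

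We now prove Theorem~\ref{thm:main}. Assume \eqref{closed}, and let $N_*\ge4/s_0$. Lemma~\ref{lem:ppw} for $\theta\ge\theta_0$ and Proposition~\ref{prop:energy} for $\theta\le\theta_0$ show that $K\le K_0$, where $K_0$ is an absolute constant. By Proposition~\ref{prop:height},
$$
r=\max\{1,\Lambda_2/\Lambda_1\}\le(CK_0/s)^{C\sqrt s}.
$$
The right-hand side tends to $1$ as $s\to0$. Since $s\le4/N_*$, we have $K_0(r-1)\le\frac12$ when $N_*$ is large. Corollary~\ref{cor:key} then gives $\delta\le2CK_0s$. For $N_*>8CK_0$, this contradicts \eqref{par}.

Hence $\operatorname{supp}u^-$ meets $\partial\Omega$. Replacing $u$ by $-u$, we get the same for $\operatorname{supp}u^+$. Finally, let $0\in\Omega$. If the closure of the nodal set did not meet $\partial\Omega$, then $u$ would have no zeros in the connected shell $\Omega\setminus t\overline\Omega$ for some $t<1$. One of $u^\pm$ would then have compact support in $\Omega$, which we have just excluded. \qed

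\appendix
\section{Appendix}\label{app}

Here we prove Proposition~\ref{prop:log}. Constants may now depend on all the fixed data. Log-concave solutions of the untilted logarithmic equation in convex domains were constructed in \cite{GMS}. We need the quantitative bound in \eqref{log}, and we derive it from a theorem of Brascamp and Lieb \cite[Section~6]{BL}: \emph{if $P-\eps^2|x|^2/4$ is convex in $\Omega$, and $\varphi>0$ is the first Dirichlet eigenfunction of $-\Delta+P$, then $\log\varphi+\eps|x|^2/4$ is concave.}

We also use that every positive smooth log-concave $\varphi$ with $\|\varphi\|_2=1$ satisfies
\begin{equation}\label{low}
-\log\varphi\le\tfrac12\log|\Omega|+\operatorname{diam}(\Omega)\,|\nabla\log\varphi|.
\end{equation}

\begin{proof}[Proof of {\rm(ii)}]
The function $\log\phi$ is bounded above by concavity, and it is bounded below by \eqref{low}. Multiply the identity $|a|^2=-\operatorname{div}a-W$ by $h^2$, where $h\in C_c^\infty(\Omega)$, and integrate. This gives the equality in (ii), and also
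$$
\|ha\|_2^2\le2\|ha\|_2\|\nabla h\|_2+C\int h^2(1+|a|).
$$
Hence
\begin{equation}\label{hardy}
\|ha\|_2\le C\|\nabla h\|_2.
\end{equation}
Moreover, $\int ha\cdot\nabla h=\frac12\int h^2\operatorname{tr}M\ge\frac{N\eps}4\int h^2$. By \eqref{hardy}, all the claims extend to $h\in H^1_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Let $\phi_0$ be the normalized restriction of $e^{-\eps|x|^2/4}$ to $\Omega$. Given $\phi_j$, let $(\lambda_j,\phi_{j+1})$ be the normalized first Dirichlet eigenpair of
$$
-\Delta-\eps\log\phi_j-b_j\cdot(x-y).
$$
In the untilted case we take $b_j=0$. Otherwise we take $b_j$ to maximize the eigenvalue, which gives $\bar x[\phi_{j+1}]=y$. By the Brascamp--Lieb theorem, all the functions $\log\phi_j+\eps|x|^2/4$ are concave.

Put $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $A_j=\|d\,\nabla\log\phi_j\|_2$. Test the operator with translates of a fixed bump function supported near $y$. By \eqref{low}, the maximum defining $b_j$ is attained, and $\lambda_j+|b_j|/C\le C(1+A_j)$. For $j\ge1$, we also have
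$$
\cE[\phi_j]\ge\lambda_j=\cE[\phi_{j+1}]+\eps\int\phi_{j+1}^2\log\frac{\phi_{j+1}}{\phi_j}\ge\cE[\phi_{j+1}]+\frac\eps2\|\phi_{j+1}-\phi_j\|_2^2.
$$
The functional $\cE$ is coercive on the unit sphere of $L^2$. So $\lambda_j$ and $\|\nabla\phi_j\|_2$ are bounded, and $\|\phi_{j+1}-\phi_j\|_2\to0$.

The computation from (ii), applied to $\phi_{j+1}$ with $h=(d-\tau)^+$ and $\tau\to0$, gives $A_{j+1}^2\le C(1+A_j)$. Hence $A_j$ and $b_j$ are bounded. In particular, the concave functions $\log\phi_j$ are locally equi-Lipschitz. Along a subsequence, $\phi_j$ and $\phi_{j+1}$ converge in $L^2$ and locally uniformly to the same positive function. It satisfies \eqref{log}, with $b=0$ or with barycenter $y$, respectively.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
This is a dimensional logarithmic Sobolev inequality, cf.\ \cite{BGG}, and we follow the transport argument of \cite{CE}. Let $T=\nabla\Psi$ be the Brenier map from $U^2dx$ to $\phi^2dx$, with $\Psi$ convex and Lipschitz on $\R^N$. We have $U^2=\phi(T)^2\det D^2\Psi$ a.e.\ on $\{U>0\}$, and the pointwise Laplacian $\Delta\Psi$ is bounded above by the distributional one; see \cite{CE}. By the arithmetic--geometric mean inequality and Jensen's inequality,
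$$
\int U^2\log U-\int\phi^2\log\phi\le\frac N2\log\Big(\frac1N\int U^2\Delta\Psi\Big).
$$
Moreover, $\int U^2\Delta\Psi\le N-2\int U\nabla U\cdot(T-x)$. The bound on $M$ and Young's inequality give
\begin{align*}
-2U^2a\cdot(T-x)&\le2U^2\big(\log\phi-\log\phi(T)\big)-\frac\eps2U^2|T-x|^2,\\
-2U(\nabla U-Ua)\cdot(T-x)&\le\frac2\eps|\nabla U-Ua|^2+\frac\eps2U^2|T-x|^2.
\end{align*}
Add these inequalities and integrate. Using the equality in (ii) for $h=U$ and for $h=\phi$, we obtain
$$
0<\int U^2\Delta\Psi\le N+\frac2\eps\big(\Lambda[U]-\Lambda[\phi]-\beta\big)=N(1+\rho).
$$
Therefore $\cE[U]-\cE[\phi]-\beta\ge\kappa\rho-\kappa\log(1+\rho)$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
We adapt the computation and the approximation from \cite{Sun}. Suppose first that $\Omega$ is smooth. Let $U\in H^1_0(\Omega)$ solve $-\Delta U=h\in C_c^\infty(\Omega)$, and let $\phi$ be a ground state with $b=0$. Both functions belong to $C^2(\overline\Omega)$, and $\nabla\phi\ne0$ on $\partial\Omega$ by the Hopf lemma of \cite{Vaz}, which allows the nonlinearity $t\log t$. Hence $U/\phi$ is Lipschitz. It follows that $\hat v=\phi\nabla(U/\phi)=\nabla U-(U/\phi)\nabla\phi$ is Lipschitz and vanishes on $\partial\Omega$.

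Differentiating $\operatorname{div}a=-W-|a|^2$, we get $\Delta a=2Ma-\eps a$. Consequently,
$$
-\Delta\hat v+2M\hat v=\nabla h-ha-\eps Ua.
$$
The right-hand side and $M\hat v\cdot\hat v$ are bounded, so we may multiply by $\hat v$ and integrate. This yields
\begin{equation}\label{boch}
\int\big(|\nabla\hat v|^2+\eps|\hat v|^2\big)\le\int\hat v\cdot(\nabla h-ha-\eps Ua).
\end{equation}

In the general case, exhaust $\Omega$ by increasing smooth convex domains $\Omega_j$. Choose $h_j\in C_c^\infty(\Omega_j)$ with $h_j\to Vu$ in $H^1_0(\Omega)$, and define $U_j,\phi_j,\hat v_j$ in $\Omega_j$ as above, extended by zero. Then $U_j\to u$ in $H^1_0(\Omega)$. By (iii), the numbers $\lambda_j=\cE[\phi_j]$ are bounded. So $\phi_j$ is bounded in $H^1_0(\Omega)$, and the constant in \eqref{hardy} is uniform in $j$. As in (i), a subsequence of $\phi_j$ converges in $C^1_{\rm loc}$ to a ground state $\phi$ in $\Omega$ with $b=0$.

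By \eqref{hardy}, the last factor in \eqref{boch} is bounded in $L^2$. It converges weakly to
$$
\nabla(Vu)-Vua-\eps ua=(q-1)Vv+(sV-\eps)ua.
$$
By \eqref{boch}, the fields $\hat v_j$ are then bounded in $H^1_0$, so they converge to $v$ weakly in $H^1_0$ and strongly in $L^2$. Passing to the limit in \eqref{boch}, we obtain (iv).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP} A.~Aftalion, F.~Pacella, Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains, C.~R.~Math. Acad. Sci. Paris 339 (2004).
\bibitem{Ale} G.~Alessandrini, Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains, Comment. Math. Helv. 69 (1994).
\bibitem{BW} T.~Bartsch, T.~Weth, A note on additional properties of sign changing solutions to superlinear elliptic equations, Topol. Methods Nonlinear Anal. 22 (2003).
\bibitem{BWW} T.~Bartsch, T.~Weth, M.~Willem, Partial symmetry of least energy nodal solutions to some variational problems, J.~Anal. Math. 96 (2005).
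\bibitem{Bob} V.~Bobkov, On the nodal set conjecture for the $p$-Laplacian in circularly symmetric domains, arXiv:2602.01210.
\bibitem{BK1} V.~Bobkov, S.~Kolonitskii, On qualitative properties of solutions for elliptic problems with the $p$-Laplacian through domain perturbations, arXiv:1701.07408.
\bibitem{BK2} V.~Bobkov, S.~Kolonitskii, On a property of the nodal set of least energy sign-changing solutions for quasilinear elliptic equations, arXiv:1707.02816.
\bibitem{BK3} V.~Bobkov, S.~Kolonitskii, Payne nodal set conjecture for the fractional $p$-Laplacian in Steiner symmetric domains, arXiv:2405.06936.
\bibitem{BGG} F.~Bolley, I.~Gentil, A.~Guillin, Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities, Ann. Probab. 46 (2018).
\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J.~Funct. Anal. 22 (1976).
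\bibitem{CCN} A.~Castro, J.~Cossio, J.~M.~Neuberger, A sign-changing solution for a superlinear Dirichlet problem, Rocky Mountain J.~Math. 27 (1997).
\bibitem{CLZ} Z.~Chen, C.-G.~Long, S.~Zhang, Multiplicity of the second Dirichlet eigenvalue and the nodal line conjecture on simply connected plane domains, arXiv:2612.11171.
\bibitem{CE} D.~Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, Arch. Ration. Mech. Anal. 161 (2002).
\bibitem{GMS} M.~Gallo, S.~Mosconi, M.~Squassina, Power law convergence and concavity for the logarithmic Schr\"odinger equation, preprint (2024).
\bibitem{Gri} P.~Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.
\bibitem{GGP} M.~Grossi, C.~Grumiau, F.~Pacella, Lane--Emden problems: asymptotic behavior of low energy nodal solutions, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire 30 (2013).
\bibitem{GT} C.~Grumiau, C.~Troestler, Nodal line structure of least energy nodal solutions for Lane--Emden problem, C.~R.~Math. Acad. Sci. Paris 347 (2009).
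\bibitem{LV} L.~Lov\'asz, S.~Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms 30 (2007).
\bibitem{Melas} A.~D.~Melas, On the nodal line of the second eigenfunction of the Laplacian in $\R^2$, J.~Differential Geom. 35 (1992).
\bibitem{Payne} L.~E.~Payne, Isoperimetric inequalities and their applications, SIAM Rev. 9 (1967).
\bibitem{Sun} J.~Sun, On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\R^n$, arXiv:2611.19340.
\bibitem{Vaz} J.~L.~V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984).
\end{thebibliography}

\end{document}
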